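\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
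\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Simultaneous ping-pong via rank-one limits]{Simultaneous ping-pong for finite subgroups\\ via rank-one limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a Zariski-connected subgroup of an algebraic group $\bG$.
A criterion of Janssens, Temmerman and Thilmany states that, under a proximality and a transversality condition, the simultaneous ping-pong partners of finitely many finite subgroups of $\bG$ are dense in $\Gamma$ for the join of the Zariski and profinite topologies.
We give a short self-contained proof.
The partners are translates of a single sequence which converges, along with its inverse, to endomorphisms of rank one, and their density comes from the quasi-compactness of the Zariski topology.

The proof removes a restriction concerning subgroups of order at most two modulo the center.
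We also show that an irreducibility assumption, automatic when $\Gamma$ is Zariski-dense and implicit in the original proof otherwise, cannot be omitted.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Since the work of Tits \cite{Tits72}, free subgroups of linear groups have usually been built from high powers of proximal transformations.
The task becomes harder when one of the generators is imposed.
Bekka, Cowling and de la Harpe \cite{BCH} asked whether, given finitely many elements of a Zariski-dense subgroup $\Gamma$ of an adjoint semisimple Lie group without compact factors, some $\gamma \in \Gamma$ of infinite order generates a free product with each of them.
They settled the case of real rank one.
Higher rank was taken up by Poznansky \cite{Poznansky} (see the corrections in \cite[Remark 3.15]{JTT}) and, for $\PSL_n(\Z)$, by Soifer and Vishkautsan \cite{SV}.

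Janssens, Temmerman and Thilmany \cite[Theorem 3.2]{JTT} gave a criterion for the density of such \emph{simultaneous ping-pong partners} when the imposed factors are finite subgroups.
It underlies their results on inner forms of $\PGL_n$ and on units of group rings.
Their proof first extends the Lipschitz estimates of Tits to projective spaces over division algebras.
A construction in four steps, following \cite{Tits72,MS,Poznansky}, then shows that the elements which are biproximal in several representations at once are dense \cite[Proposition 3.11]{JTT}.
These elements are conjugated into general position and raised to high powers, and a second density argument recovers what was lost in doing so.

A quicker way to simultaneously proximal elements is known for vector spaces over a local field.
It is the lemma of Abels, Margulis and Soifer \cite[Lemma 5.15]{AMS}, with the proof given by Benoist \cite[\S3.1]{Benoist}, who uses an idea of Prasad \cite{Prasad} and takes limits in the space of endomorphisms.
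(See \cite{KP} for a recent extension of the results of \cite{AMS}.)
Inserting that argument in \cite{JTT} would shorten the construction of biproximal elements, but would leave in place the passage to powers and both density arguments.

\subsection{Outline}
In this note we prove the criterion without constructing biproximal elements or raising candidates to powers.
The proof has three ingredients.
\begin{enumerate}[itemsep=1ex,topsep=1ex,leftmargin=2em]
\item A product of transformations close to endomorphisms of rank one is non-trivial, as long as no two consecutive ones among these endomorphisms multiply to zero (Lemma \ref{lem:pingpong}).
\item There is a sequence $(g_n)$ in $\Gamma$ such that $g_n$ and $g_n^{-1}$ have limits of rank one in each of the given representations (Proposition \ref{prop:sequence}).
\item Let $(g_n)$ be \emph{any} sequence in $\Gamma$. A set which contains $g_n y$ for each Zariski-generic $y$ and all $n \geq n(y)$ is dense for the join of the Zariski and profinite topologies (Lemma \ref{lem:density}).
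\end{enumerate}
By (3), one sequence suffices, and it can be constructed without regard to cosets or to regularity.
By (1), all that is needed of its translates is the non-vanishing of finitely many products, and these are Zariski-open conditions.

Item (1) is a form of the classical ping-pong lemma.
Item (2) is the argument of \cite{AMS,Benoist}, applied to a sequence and its inverse together, and stopped before it yields a proximal element.
The idea of playing ping-pong with translates of contracting elements instead of powers is taken from Breuillard and Gelander \cite[\S3]{BG}.
The finite set of multipliers in the proof of (3) is akin to those of \cite[Theorem 5.17]{AMS} and \cite{BG}, and to the escape from subvarieties of \cite{EMO}.
Our contribution is to combine these ideas so that (3) accounts for every density assertion.
All three items are proved below, and no result of the papers just cited is used.

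Section \ref{sec:amalgams} reduces the required amalgams to one condition on words, and Section \ref{sec:partners} contains the proof.

\subsection{Density of simultaneous ping-pong partners}
Throughout, algebraic groups are linear.
A \emph{projective representation} of $\bG$ over a local field $K$ is a $K$-morphism $\bG \to \PGL_V$, where $V$ is a right module of finite dimension at least $2$ over a finite-dimensional division $K$-algebra.
Proximality in this setting is recalled in \S\ref{subsec:dynamics}.

\begin{maintheorem}
Let $\bG$ be a connected algebraic group over a field $F$, with center $\bZ$, and let $\Gamma \leq \bG(F)$ be Zariski-connected.
For each $i$ in a non-empty finite set $I$, let $A_i, B_i \leq \bG(F)$ be finite, and let $\rho_i \colon \bG \to \PGL_{V_i}$ be a projective representation over a local field $K_i \supseteq F$, such that:
\begin{enumerate}[leftmargin=3.2cm,itemsep=1ex,topsep=1ex]
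\item[\textup{(Proximality)}] some element of $\rho_i(\Gamma)$ is proximal;
\item[\textup{(Transversality)}] if $h \in (A_i \cup B_i) \setminus \bZ(F)$ and $z \in \bP(V_i)$, then the points $\rho_i(xhx^{-1})z$, $x \in \Gamma$, span $\bP(V_i)$.
\end{enumerate}
If $\Gamma$ is not Zariski-dense in $\bG$, assume also that each $\rho_i(\Gamma)$ is irreducible.

Put $C_{A_i} = A_i \cap \bZ(F)$, $C_{B_i} = B_i \cap \bZ(F)$ and $C_i = C_{A_i}C_{B_i}$.
Then the elements $\gamma \in \Gamma$ of infinite order for which, canonically and for all $i \in I$,
\begin{gather*}
\langle \gamma, A_i \rangle \cong \langle \gamma, C_{A_i} \rangle \ast_{C_{A_i}} A_i, \qquad
\langle \gamma, B_i \rangle \cong \langle \gamma, C_{B_i} \rangle \ast_{C_{B_i}} B_i, \\
\langle A_i, B_i^\gamma \rangle \cong A_iC_i \ast_{C_i} B_iC_i,
\end{gather*}
form a dense subset $S$ of $\Gamma$ for the join of the Zariski and profinite topologies.
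If the regular semisimple elements are Zariski-dense in $\Gamma$, then those lying in $S$ are also dense for the join.
\end{maintheorem}

In \cite{JTT}, the third isomorphism is obtained only when $|A_i : C_{A_i}| > 2$ or $|B_i : C_{B_i}| > 2$; we do not need this restriction.
On the other hand, our statement spells out two assumptions which are used in the proof of \cite[Theorem 3.2]{JTT} but are absent from its wording: the irreducibility of $\rho_i(\Gamma)$ and, for the last sentence only, the Zariski-density of the regular semisimple elements.
Neither is an additional hypothesis when $\Gamma$ is Zariski-dense in a reductive group $\bG$.
In general the statement is false if either is left out, see Example \ref{ex:reducible} and Remark \ref{rem:regular}.

\section{Amalgams over central subgroups} \label{sec:amalgams}

In this section, $G$ is a group, $Z$ is a central subgroup, and $A$, $B$ are subgroups of $G$.
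We write
\[
C_A = A \cap Z, \quad C_B = B \cap Z, \quad C = C_A C_B, \quad H = AC \cup BC, \quad H^* = H \setminus C.
\]

\begin{definition}
An element $\gamma \in G$ is a \emph{partner} for $(A,B)$ if it has infinite order and the three canonical surjections
\[
\langle \gamma, C_A \rangle \ast_{C_A} A \to \langle \gamma, A \rangle, \qquad
\langle \gamma, C_B \rangle \ast_{C_B} B \to \langle \gamma, B \rangle, \qquad
AC \ast_C BC \to \langle A, B^\gamma \rangle
\]
are injective. The last one sends $b \in BC$ to $b^\gamma = \gamma^{-1} b \gamma$.
\end{definition}

\begin{lemma} \label{lem:words}
An element $\gamma \in G$ is a partner for $(A,B)$ provided that
\begin{equation} \label{eq:words}
\gamma^{m_1} h_1 \cdots \gamma^{m_k} h_k \neq 1
\end{equation}
for all $k \geq 1$, all non-zero integers $m_1, \dots, m_k$, all $h_1, \dots, h_{k-1} \in H^*$ and all $h_k \in H$.
\end{lemma}

\begin{proof}
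Taking $k = 1$ and $h_1 = 1$ shows that $\gamma$ has infinite order.
Since $C_A$ is central, an element of the first amalgam lying outside $A$ is conjugate to a word $\gamma^{m_1} a_1 \cdots \gamma^{m_k} a_k$ with $k \geq 1$, $m_j \neq 0$, $a_j \in A$, and $a_j \notin C_A = A \cap C$ for $j < k$.
Its image is non-trivial by \eqref{eq:words}.
The kernel of the first map therefore lies in $A$, and is trivial.
The second map is treated in the same way.

An element of the third amalgam lying outside the factor $AC$ is conjugate to a word $b_1 a_1 \cdots b_k a_k$ with $k \geq 1$, $b_j \in BC \setminus C$, $a_j \in AC$, and $a_j \notin C$ for $j < k$.
The image $\gamma^{-1} b_1 \gamma a_1 \cdots \gamma^{-1} b_k \gamma a_k$ of this word is again non-trivial by \eqref{eq:words}.
\end{proof}

\section{Simultaneous ping-pong partners from rank-one limits} \label{sec:partners}

\subsection{The density criterion}
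We apply the terminology of Section \ref{sec:amalgams} with $G = \bG(F)$ and $Z = \bZ(F)$.

\begin{theorem}[cf.\ {\cite[Theorem 3.2]{JTT}}] \label{thm:main}
Let $\bG$ be a connected algebraic group over a field $F$, with center $\bZ$, and let $\Gamma \leq \bG(F)$ be Zariski-connected.
For each $i$ in a non-empty finite set $I$, let $A_i, B_i \leq \bG(F)$ be finite, and let $\rho_i \colon \bG \to \PGL_{V_i}$ be a projective representation over a local field $K_i \supseteq F$ satisfying \textup{(Proximality)} and \textup{(Transversality)}.
If $\Gamma$ is not Zariski-dense in $\bG$, assume also that each $\rho_i(\Gamma)$ is irreducible.

Then the set $S$ of elements of $\Gamma$ which are partners for every $(A_i,B_i)$ is dense in $\Gamma$ for the join of the Zariski and profinite topologies.
If the regular semisimple elements are Zariski-dense in $\Gamma$, then those lying in $S$ are also dense for the join.
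\end{theorem}

\begin{remark} \label{rem:regular}
Regularity may be understood either in $\bG$ or in the Zariski closure $\bH$ of $\Gamma$; the proof covers both readings.
The assumption in the last sentence is clearly necessary for its conclusion.
It holds, with regularity taken in $\bH$, whenever $\bH$ is reductive \cite[\S\S12--13]{Borel}.
It does not follow from the other hypotheses: let $\bG = \PGL_2 \times \mathbb{G}_{\mathrm{a}}$ act on $\bP(\R^2)$ through its first factor, and take $\Gamma = \bG(\R)$.
\end{remark}

\subsection{Rank-one dynamics in projective spaces} \label{subsec:dynamics}
Let $K$ be a local field, $D$ a finite-dimensional division $K$-algebra with center $L$, and $V$ a right $D$-module with $2 \leq \dim_D V < \infty$.
Subspaces, spans and ranks are taken over $D$, and $\bP(V)$ is the compact space of $D$-lines in $V$.
The group $\PGL_V(K) = \Aut_D(V)/L^\times$ is contained in
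\[
M = (\End_D(V) \setminus \{0\}) / L^\times,
\]
which is a projective space over the local field $L$, hence is compact and metrizable.

We regard the kernel and image of $p \in M$ as subspaces of $\bP(V)$.
For $p, q \in M$, the condition $pq \neq 0$ means that $\im q \not\subseteq \ker p$.
The product $(p,q) \mapsto pq$ is defined and continuous on the open set where $pq \neq 0$.
Likewise, the action $(p,z) \mapsto pz$ on $\bP(V)$ is defined and continuous on the open set where $z \notin \ker p$.

A lift $\tilde g$ of $g \in \PGL_V(K)$, seen as a $K$-linear map, gives a $\tilde g$-stable decomposition $V = \rA(g) \oplus \rA'(g)$, where $\rA(g)$ carries the eigenvalues of largest absolute value and $\rA'(g)$ the others.
Both summands are $D$-subspaces, because $D$ commutes with $\tilde g$.
As in \cite{JTT}, $g$ is called \emph{proximal} if $\dim_D \rA(g) = 1$.

\begin{lemma} \label{lem:proximal}
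If $g$ is proximal, every accumulation point $p \in M$ of $(g^n)_{n \geq 1}$ has rank one and satisfies $p^2 \neq 0$.
\end{lemma}

\begin{proof}
Let $e$ be the projection onto $\rA(g)$ along $\rA'(g)$, and fix a norm on the $L$-vector space $\End_D(V)$.
The powers of $\tilde g$ commute with $e$, and $\|\tilde g^n (1-e)\| / \|\tilde g^n\| \to 0$ by the spectral radius formula.
Hence $p = epe$, so that $p$ has image $\rA(g)$ and kernel $\rA'(g)$.
\end{proof}

\begin{lemma}[Ping-pong] \label{lem:pingpong}
Let $R \subset M$ be a finite set of elements of rank one.
There are neighborhoods $N_p$ of the elements $p \in R$ with the following property.
If $k \geq 1$ and $p_1, \dots, p_k \in R$ satisfy $p_j p_{j+1} \neq 0$ for all $j < k$, then $u_1 \cdots u_k \neq 1$ for all $u_j \in N_{p_j} \cap \PGL_V(K)$.
\end{lemma}

\begin{proof}
As $K$ is infinite, some $z \in \bP(V)$ lies outside all the proper subspaces $\ker p$ and $\im p$, for $p \in R$.
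For $q \in R$, choose a compact neighborhood $P_q$ of the point $\im q$ which misses $z$, and misses $\ker p$ for each $p \in R$ with $pq \neq 0$.
For $p \in R$, the compact set
\[
Q_p = \{z\} \cup \bigcup_{q \in R,\ pq \neq 0} P_q
\]
misses $\ker p$, so $p$ maps it to the interior point $\im p$ of $P_p$.
By continuity and compactness, $u Q_p \subseteq P_p$ for all $u$ in a neighborhood $N_p$ of $p$.

In the situation of the statement, we have $z \in Q_{p_k}$ and $P_{p_{j+1}} \subseteq Q_{p_j}$.
Hence $u_1 \cdots u_k z$ lies in $P_{p_1}$, and differs from $z$.
\end{proof}

\subsection{Generic translates and the proof of Theorem \ref{thm:main}}
We now place ourselves in the setting of the theorem, and recall some standard facts.
The Zariski topology of $\Gamma$ is Noetherian.
It does not change when $F$ is replaced by a larger field, as one sees by expanding the coefficients of an equation in an $F$-basis.
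Since $\Gamma$ is Zariski-connected, it is an irreducible space, so finitely many non-empty open subsets always meet.
Every coset of a subgroup of finite index is Zariski-dense, because finitely many translates of its closure cover $\Gamma$.

\begin{lemma}[Density] \label{lem:density}
Let $(g_n)$ be a sequence in $\Gamma$, let $Y \subseteq \Gamma$ be non-empty and Zariski-open, and let $X \subseteq \Gamma$.
Suppose that for each $y \in Y$, we have $g_n y \in X$ for all large $n$.
Then $X$ meets $U \cap \gamma_0 \Lambda$ for every non-empty Zariski-open $U \subseteq \Gamma$ and every coset $\gamma_0 \Lambda$ of a subgroup of finite index.
In other words, $X$ is dense for the join of the Zariski and profinite topologies.
\end{lemma}

\begin{proof}
After passing to a subsequence, the coset $T = g_n^{-1} \gamma_0 \Lambda$ does not depend on $n$.
For every $g \in \Gamma$, the non-empty open set $g^{-1}U \cap Y$ meets $T$.
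This means that the open sets $Uy^{-1}$, for $y \in Y \cap T$, cover $\Gamma$.
Finitely many of them suffice, say those given by $y_1, \dots, y_r$.
For $n$ large, the elements $g_n y_1, \dots, g_n y_r$ all belong to $X \cap \gamma_0\Lambda$, and one of them belongs to $U$.
\end{proof}

Let $M_i$ be the space $M$ attached to $V_i$, and let $C_i$, $H_i$, $H_i^*$ be the finite sets attached to $(A_i,B_i)$ in Section \ref{sec:amalgams}.
We omit $\rho_i$ from the notation when an element of $\bG(F)$ acts on $\bP(V_i)$ or multiplies an element of $M_i$.

\begin{lemma} \label{lem:generic}
Let $p, q \in M_i$ and $h \in H_i^*$.
Each of the conditions
\[
p x q \neq 0, \qquad p x^{-1} q \neq 0, \qquad p\, x h x^{-1} q \neq 0
\]
defines a Zariski-open set of elements $x \in \Gamma$.
If $\rho_i(\Gamma)$ is irreducible, these three sets are non-empty.
\end{lemma}

\begin{proof}
The group $\PGL_{V_i}$ acts algebraically on the endomorphisms of $V_i$ by conjugation, and $puq = 0$ is equivalent to $p(uqu^{-1}) = 0$.
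This is a Zariski-closed condition on $u$, whence the openness.

Pick a point $z \in \im q$.
By irreducibility, the orbit $\Gamma z$ is not contained in the proper subspace $\ker p$, so the first two sets are non-empty.
For the third, write $h = h_0 c$ with $h_0 \in (A_i \cup B_i) \setminus \bZ(F)$ and $c \in C_i$.
By transversality, the points $xhx^{-1}z = xh_0x^{-1}(cz)$ do not all lie in $\ker p$.
\end{proof}

The next proof is adapted from \cite[Lemma 5.15]{AMS} and \cite[\S3.1]{Benoist}.
We identify the signs $\pm$ with the exponents $\pm 1$.

\begin{proposition} \label{prop:sequence}
Suppose that every $\rho_i(\Gamma)$ is irreducible.
There is a sequence $(g_n)$ in $\Gamma$ such that, for all $i \in I$ and $\eps = \pm$, the sequence $\rho_i(g_n^{\eps})$ converges in $M_i$ to an element $p_i^\eps$ of rank one.
\end{proposition}

\begin{proof}
Call a sequence $(g_n)$ in $\Gamma$ \emph{convergent} if $\rho_i(g_n^\eps)$ has a limit in $M_i$ for every pair $(i,\eps)$.
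By compactness, every sequence has a convergent subsequence.
If $\rho_i(g)$ is proximal, Lemma \ref{lem:proximal} shows that the $(i,\eps)$-limit of a convergent subsequence of $(g^{\eps n})$ has rank one.
Thus each pair $(i,\eps)$ can be dealt with on its own.

Now let $(a_n)$ and $(b_n)$ be convergent, with limits $p_i^\pm$ and $q_i^\pm$.
By Lemma \ref{lem:generic}, there is $x \in \Gamma$ such that the products $p_i^+ x q_i^+$ and $q_i^- x^{-1} p_i^-$ are non-zero for all $i$.
Then $(a_n x b_n)$ is convergent, and these products are its limits.
Its $(i,\eps)$-limit therefore has rank one whenever that of $(a_n)$ or that of $(b_n)$ does.
Combining in this way the $2|I|$ sequences of the first paragraph proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A_i$ and $B_i$ are both central, every element of infinite order is a partner for them.
Suppose first that some pair is not central, and discard the central pairs.
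Each remaining $\rho_i(\Gamma)$ is irreducible.
Indeed, either this was assumed, or $\Gamma$ is Zariski-dense.
In the second case a non-empty $\Gamma$-stable subspace of $\bP(V_i)$ is $\bG(F)$-stable, hence equals $\bP(V_i)$ by transversality.
\medbreak

Take $(g_n)$ and $p_i^\pm$ from Proposition \ref{prop:sequence}.
By Lemma \ref{lem:generic}, there is $x \in \Gamma$ with $p_i^- x h x^{-1} p_i^+ \neq 0$ for all $i \in I$ and $h \in H_i^*$.
Replacing $g_n$ by $x^{-1}g_n$ turns $p_i^+$ into $x^{-1}p_i^+$ and $p_i^-$ into $p_i^- x$, so we may assume that
\begin{equation} \label{eq:first}
p_i^- h\, p_i^+ \neq 0 \qquad (i \in I,\ h \in H_i^*).
\end{equation}
By the same lemma, the elements $y \in \Gamma$ satisfying, for all $i \in I$,
\begin{equation} \label{eq:second}
p_i^+ y h\, p_i^+ \neq 0 \ \text{ and } \ p_i^- h y^{-1} p_i^- \neq 0 \quad (h \in H_i),
\qquad
p_i^+ y h y^{-1} p_i^- \neq 0 \quad (h \in H_i^*)
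\end{equation}
form a non-empty Zariski-open set $Y$.

Fix $y \in Y$ and put $\gamma_n = g_n y$.
Under $\rho_i$, the sequences $\gamma_n$ and $\gamma_n^{-1}$ converge to the rank-one elements $q_i^+ = p_i^+ y$ and $q_i^- = y^{-1} p_i^-$.
Together, \eqref{eq:first} and \eqref{eq:second} say that for $h \in H_i$,
\begin{equation} \label{eq:admissible}
q_i^{\eps} h\, q_i^{\eps'} \neq 0 \qquad \text{whenever $\eps = \eps'$ or $h \in H_i^*$.}
\end{equation}
For each $i$, apply Lemma \ref{lem:pingpong} to $R = \{q_i^\eps h \mid \eps = \pm,\ h \in H_i\}$.
Let $n$ be so large that $\rho_i(\gamma_n^\eps h)$ lies in the resulting neighborhood of $q_i^\eps h$, for all of the finitely many triples $(i,\eps,h)$.

A word $\gamma_n^{m_1} h_1 \cdots \gamma_n^{m_k} h_k$ as in Lemma \ref{lem:words} is a product of letters $\gamma_n^\eps h$ with $h \in H_i$.
When a letter $\gamma_n^\eps h$ is followed by $\gamma_n^{\eps'} h'$, either $h = 1$ and $\eps = \eps'$, or $h \in H_i^*$.
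In both cases $(q_i^\eps h)(q_i^{\eps'} h') \neq 0$ by \eqref{eq:admissible}, so the word is non-trivial by Lemma \ref{lem:pingpong}.
By Lemma \ref{lem:words}, $g_n y \in S$ for all large $n$.
Lemma \ref{lem:density} now shows that $S$ is dense.
\medbreak

If all the pairs are central, $S$ is the set of elements of infinite order.
Fix any $i$.
Lemma \ref{lem:proximal} gives a sequence $(g_n)$ in $\Gamma$ with $\rho_i(g_n) \to p$, where $p$ has rank one and $p^2 \neq 0$.
The Zariski-open set $Y = \{y \in \Gamma \mid pyp \neq 0\}$ contains $1$.
For $y \in Y$, Lemma \ref{lem:pingpong} with $R = \{py\}$ shows that $g_n y$ has infinite order for all large $n$, and Lemma \ref{lem:density} applies again.
\medbreak

Finally, the regular semisimple elements of a connected algebraic group form a constructible set.
Indeed, regularity is an open condition, and over an algebraic closure the semisimple elements are the conjugates of the elements of a maximal torus \cite[\S\S11--12]{Borel}.
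If they are Zariski-dense in $\Gamma$, they therefore contain a non-empty Zariski-open subset $U_0$ of $\Gamma$.
We have shown that $S$ meets $(U \cap U_0) \cap \gamma_0\Lambda$ for all $U$ and $\gamma_0\Lambda$ as in Lemma \ref{lem:density}, which gives the last assertion.
\end{proof}

\subsection{On the irreducibility assumption}
Transversality for a non-central element makes $\rho_i$ irreducible as a representation of $\bG$, as observed in \cite[Remark 3.4]{JTT}.
The proof in \cite{JTT} needs more, since it applies \cite[Proposition 3.11]{JTT} to the Zariski closure of $\Gamma$, which need not contain $A_i$ or $B_i$.
The distinction does not affect the applications in \cite[\S3.4]{JTT}, where $\rho_i(\Gamma)$ is Zariski-dense in $\rho_i(\bG)$.
It does matter in general.

\begin{example} \label{ex:reducible}
Let $F = \C$, and let $\bG = \PGL_3$ act on $\bP(\C^3)$.
Let $\Gamma$ consist of the classes of the matrices $\diag(2^m, \zeta, 1)$, where $m \in \Z$ and $\zeta$ is any root of unity.
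This group is Zariski-dense in the diagonal torus.
Hence it is Zariski-connected, and its regular semisimple elements are Zariski-dense in it.
It contains the proximal element $\diag(2,1,1)$.
Let $A = B$ be generated by the involution
\[
h = \begin{bmatrix} 1 & 2 & -2 \\ 2 & 1 & -2 \\ 2 & 2 & -3 \end{bmatrix}.
\]

To check transversality, suppose that a linear form $f \neq 0$ and a vector $v \neq 0$ satisfy
\[
0 = f(xhx^{-1}v) = \sum_{j,k} f_j h_{jk} v_k \, x_j x_k^{-1} \qquad \text{for all } x = \diag(x_1,x_2,x_3) \in \Gamma.
\]
The six characters $x_j x_k^{-1}$ of $\Gamma$ with $j \neq k$ are distinct and non-trivial, and no entry of $h$ vanishes.
By linear independence of characters, $f_j v_k = 0$ for $j \neq k$.
So $f$ and $v$ are supported on one and the same coordinate $j$, and the sum equals $f_j h_{jj} v_j \neq 0$, a contradiction.

Nevertheless, $\Gamma$ contains no partner for $(A,B)$.
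Every $\gamma \in \Gamma$ has a positive power of the form $t = \diag(a,1,1)$.
Both $t$ and $h$ preserve the complete flag
\[
\C \cdot (0,1,1) \subset \{v \in \C^3 \mid v_2 = v_3\},
\]
so $\langle t, h \rangle$ is solvable.
If $\gamma$ were a partner, this group would be isomorphic to $\Z \ast (\Z/2\Z)$, which is not solvable.
\end{example}

\end{document}
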